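# How long must a Markov chain be observed to learn its mixing time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory of an unknown ergodic Markov chain on $n$ states and want its total variation mixing time within a factor $r$. We show that $\tilde O\big((t_{\rm cov}+t_{\rm mix})\,n^{1/q(r)}\big)$ observations suffice, where $t_{\rm cov}$ is the cover time and $q(r)$ is the lower quartile of the Binomial$(r,3/4)$ distribution. The exponent $1/q(r)$ is optimal for every integer $r\ge2$, even for reversible chains. In contrast, we estimate the relaxation time of any chain to any fixed relative accuracy from $\tilde O(t_{\rm cov}+t_{\rm mix})$ observations. For every lazy reversible chain, this is optimal up to logarithmic factors. In particular, the mixing time is polynomially harder to estimate than the relaxation time.

## 1. Introduction

### 1.1 Setting

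Let $P$ be an ergodic transition matrix on $[n]$, $n\ge 2$, with stationary law $\pi$ and $\pi_*=\min_x\pi(x)$. We know $n$ and observe one trajectory $X_0,X_1,\dots$ from an arbitrary initial state. Put
$$d(t)=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}=\min\{t:d(t)\le 1/4\}.$$
An *$r$-approximation* is a number $\hat t$ with $\hat t\le t_{\rm mix}\le r\hat t$.

Let $\tau_y$ be the hitting time of $y$ and $t_{\rm hit}=\max_{x,y}\mathbb E_x\tau_y$. Let $t_{\rm cov}$ be the expected time to visit all states, from the worst start. Let $\sigma_t$ be the norm of $P^t$ on the mean-zero functions in $L^2(\pi)$. The pseudo-spectral gap is $\gamma_{\rm ps}=\max_{t\ge1}(1-\sigma_t^2)/t$. For reversible $P$, the absolute spectral gap is $\gamma_*=1-\sigma_1$, and $\gamma_*\le\gamma_{\rm ps}\le2\gamma_*$.

We use the following standard facts [AF, LP, Pa]. For every probability vector $\nu$,
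$$\|\nu P^t-\pi\|_{\rm TV}\le 2d(t)\,\|\nu-\pi\|_{\rm TV}.\tag{1}$$
Moreover,
$$t_{\rm hit}\le t_{\rm cov}\le(1+\log n)t_{\rm hit},\qquad t_{\rm hit}\le \frac{2t_{\rm mix}}{\pi_*},\qquad \frac1{2\gamma_{\rm ps}}\le t_{\rm mix}\le\frac{\log(4e/\pi_*)}{\gamma_{\rm ps}}.\tag{2}$$
Lazy reversible chains satisfy $t_{\rm mix}=O(t_{\rm hit})$. Unless stated otherwise, $c,C$ are positive absolute constants that may change between occurrences. A tilde hides logarithmic factors.

### 1.2 Previous results

*Spectral gaps.* For reversible chains, Hsu et al. [H+] estimate $\gamma_*$ to relative error $\varepsilon$ from $\tilde O(1/(\varepsilon^2\pi_*\gamma_*))$ observations. Wolfer and Kontorovich [WK19] initiated the non-reversible case and proved the lower bound $\Omega(n/(\varepsilon^2\gamma_{\rm ps}))$. In [WK24] they obtained $\tilde O(1/(\pi_*\gamma_{\rm ps}))$ for a constant-factor estimate of $\gamma_{\rm ps}$, and $\tilde O(1/(\varepsilon^2\pi_*\gamma_{\rm ps}^3))$ for relative error $\varepsilon$. These estimates determine $t_{\rm mix}$ only within a factor of order $\log(1/\pi_*)$.

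*The mixing time itself.* Wolfer [W] estimates $t_{\rm mix}$ within a constant factor. His bound is instance-dependent and is $\tilde O(n\,t_{\rm mix}/\pi_*)$ in general. For uniform $\pi$, the known bounds thus leave the whole range from $n\,t_{\rm mix}$ to $n^2t_{\rm mix}$ open. The belief that $t_{\rm mix}$ is harder to estimate than the gap is stated in [CT] and [W].

*Related problems.* When the chain can be restarted at chosen states, $\tilde O(n^{3/2}t_{\rm mix})$ steps give an $O(\log n)$-approximation [BV]. Judd and Esposito [JE] prove lower bounds for the average mixing time, under a loss that perturbs the threshold instead of allowing a factor in time. Cover times were used for learning and testing transition matrices in [CDL].

### 1.3 New results

For an integer $r\ge2$ define
$$q(r)=\min\{j:\ \mathbb P(\mathrm{Bin}(r,3/4)\le j)>1/4\}.$$
Then $1\le q(r)\le r-1$ and $q(r)\sim 3r/4$.

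| $r$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|
| $q(r)$ | 1 | 2 | 2 | 3 | 4 | 5 | 5 | 6 | 7 |

Write $\mathcal T=t_{\rm cov}+t_{\rm mix}$.

**Theorem 1 (upper bound).** Let $r\ge2$ be an integer, $q=q(r)$ and $\delta\in(0,1/2)$. There is a procedure that knows only $n,r,\delta$ and has the following property. For every ergodic $P$ and every initial state, with probability at least $1-\delta$ it outputs an $r$-approximation after at most
$$C_r\log^2\!\Big(\frac{n\,t_{\rm mix}}\delta\Big)\,\min\Big\{\mathcal T\,n^{1/q},\ \ \mathcal T+t_{\rm mix}\,n\,\pi_*^{-1/q}\Big\}$$
observations. Here $C_r$ depends only on $r$. For $r\ge16$ the same holds with $q$ replaced by $r/2$ and $C_r=Cr^4$.

**Theorem 2 (lower bound).** Let $r\ge2$ and $t\ge1$ be integers, and assume one of:

- (a) $t=1$ and $j=q(r)$;
- (b) $j=2r$.

There are constants $c,C,n_0$, depending only on $r$ in case (a) and absolute in case (b), such that the following holds. Let $n\ge n_0$, $\bar\pi\le1/(2n)$ and $n\bar\pi^{1-1/j}\ge\log^5n$. No test based on
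$$m\le c\,t\,n\,\bar\pi^{-1/j}/\log n$$
steps distinguishes $t_{\rm mix}\le t$ from $t_{\rm mix}>rt$ with probability $2/3$, even among reversible chains with $\pi_*\ge\bar\pi$ and $t_{\rm mix}\le Crt$.

An $r$-approximation gives such a test. We deduce the following.

**Corollary 3.**

1. Fix $r\ge 2$ and any sufficiently large constant $\bar t$. For large $n$ and all $\bar\pi\le1/(2n)$, the minimax trajectory length for $r$-approximation with probability $2/3$, over chains with $\pi_*\ge\bar\pi$ and $t_{\rm mix}\le\bar t$, is
$$\tilde\Theta\big(\bar\pi^{-1}+n\,\bar\pi^{-1/q(r)}\big).$$
In particular, neither occurrence of the exponent $1/q(r)$ in Theorem 1 can be lowered.
2. The best ratio that can be guaranteed with $\tilde O(\mathcal T)$ observations, or with $\tilde O(t_{\rm mix}/\pi_*)$ observations, is $\Theta(\log n/\log\log n)$.

For nearly uniform $\pi$ and bounded $t_{\rm mix}$, the ratios $2$, $3$ and $5$ therefore cost $n^2$, $n^{3/2}$ and $n^{4/3}$ observations, up to logarithms. Theorem 2(b) shows that the cost is $t_{\rm mix}\,n^{1+\Theta(1/r)}$ at every scale of $t_{\rm mix}$. We do not identify the constant in this exponent when attention is restricted to slowly mixing chains.

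Spectral gaps need no polynomial overhead.

**Theorem 4 (spectral gaps).** Let $\varepsilon,\delta\in(0,1/6)$ and $u=\log(nm/\delta)$. There are estimators based on $X_0,\dots,X_{2m}$ for which each of the following holds with probability at least $1-\delta$.

(a) For any ergodic $P$, $|\hat\gamma_{\rm ps}/\gamma_{\rm ps}-1|\le3\varepsilon$, provided
$$m\ge Cu^2\min\Big\{\frac{t_{\rm cov}+1/\gamma_{\rm ps}}{\varepsilon^3},\ \frac{t_{\rm cov}+1/(\pi_*\gamma_{\rm ps})}{\varepsilon^2}\Big\}.$$

(b) For reversible $P$, $|\hat\gamma_*/\gamma_*-1|\le\varepsilon$, provided $m\ge Cu^2(t_{\rm cov}+1/\gamma_*)/\varepsilon^2$.

The length $m$ can also be chosen from the data, at total cost $\tilde O(\mathcal T/\varepsilon^3)$ in (a) and $\tilde O(\mathcal T/\varepsilon^2)$ in (b).

By (2), the second bound in (a) is $\tilde O(1/(\varepsilon^2\pi_*\gamma_{\rm ps}))$. This removes the factor $\gamma_{\rm ps}^{-2}$ from [WK24] and matches the lower bound of [WK19] for uniform $\pi$. The cover-time bounds can be much smaller still. For the lazy walk on a cycle they improve $n^3$ to $\tilde O(n^2)$, and on a two-dimensional torus they improve $n^2$ to $\tilde O(n)$.

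**Proposition 5 (a lower bound for each chain).** Suppose that, for every ergodic chain on $[n]$ and every start, a procedure stops almost surely and outputs a finite number that is at least $t_{\rm mix}$ with probability at least $1-\delta$. Fix any $P$. If from every start the procedure stops within $m$ steps of $P$ with probability at least $1-\delta$, then $m\ge(1-2\delta)t_{\rm hit}(P)$. The same holds with $1/\gamma_{\rm ps}$ in place of $t_{\rm mix}$, and within the class of reversible chains.

So the cost of certifying the relaxation time of a given lazy reversible chain is its hitting time, up to logarithms.

### 1.4 Where the exponent comes from

If $d(t)\le1/4$, a step of $P^t$ is, with probability $3/4$, drawn from a measure dominated by $\pi$. Call such a step *light*. After $k$ cover times we have about $k$ samples from each state, so each light step multiplies the number of sampled paths by about $k$. Hence $j$ light steps fill the state space when $k^j\ge n$. The number of light steps in time $rt$ is $\mathrm{Bin}(r,3/4)$, and we may discard just under a quarter of the mass. This gives $j=q(r)$.

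Conversely, with $k$ samples per state, a random graph of degree about $k\log n$ can be made to look like a nearly complete graph.

## 2. Tours

Fix a lag $t\ge1$, and put $K=P^t$ and $o=X_0$. A *tour* runs until the first time $\tau\ge t$ at which all states have been visited and $X_\tau=o$. The trajectory splits into i.i.d. tours, which the observer can recognize. Their mean length $T$ satisfies, for every $x$,
$$\max\{t,\ \mathbb E_o\tau_x+\mathbb E_x\tau_o,\ t_{\rm cov}/2\}\le T\le t+2t_{\rm cov}.\tag{3}$$
Let $N(x)$ be the number of visits to $x$ during $[0,\tau)$, and let $\ell(x)=N(x)/(T\pi(x))$.

We need two classical facts. First, if $\rho>0$ is an integrable stopping time with $X_\rho=X_0$, then the expected number of visits to $x$ during $[0,\rho)$ is $\pi(x)\mathbb E\rho$ [AF, Ch. 2]. Second, suppose adapted indicators $I_s$ satisfy $\mathbb E[\sum_{s'\ge s}I_{s'}\mid\mathcal F_s]\le a$ on $\{I_s=1\}$. Then Kac's moment bound holds for all integers $p\ge1$:
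$$\mathbb E\Big(\sum_s I_s\Big)^p\le p!\,a^{p-1}\,\mathbb E\sum_sI_s.\tag{4}$$
To see this, bound the power by $p!\sum_{s_1\le\dots\le s_p}I_{s_1}\cdots I_{s_p}$ and condition successively.

**Lemma 6.** $\mathbb E\ell(x)=1$ and $\mathbb E\ell(x)^p\le p!\,2^{p-1}$.

*Proof.* The mean is given by the first fact. Suppose the chain is at $x$ during a tour. Let it go to $o$, perform a whole new tour, and then go to $x$. This takes expected time at most $2T$ by (3), and contains the rest of the current tour. By the first fact, (4) applies with $a=2T\pi(x)$. ∎

In particular $\mathbb E\ell(x)^2\le4$ and $\mathbb Ee^{\ell(x)/4}\le3/2$. By Bernstein's inequality, the average $\bar\ell(x)$ over $k$ tours satisfies
$$\mathbb P(|\bar\ell(x)-1|>\theta)\le2e^{-ck\theta^2}\qquad(0<\theta\le1).\tag{5}$$

Let $\ell'$ be the analogue of $\ell$ for the second tour, and put $\Lambda=\max_y(\ell(y)+\ell'(y))$. Then
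$$\mathbb P(\Lambda>v)\le3ne^{-v/4},\qquad \mathbb E\Lambda^2\le C\log^2n.\tag{6}$$
Define
$$W(x,y)=\#\{0\le s<\tau:X_s=x,\ X_{s+t}=y\},\qquad M(x,y)=\frac{W(x,y)}{T\pi(x)}.$$
Every tour has length at least $t$, so $M$ depends only on the first two tours. Disjoint pairs of consecutive tours give independent copies of $M$. Using $\{s<\tau\}\in\mathcal F_s$ for the first identity, we have
$$\mathbb EM=K,\qquad \sum_yM(x,y)=\ell(x),\qquad \pi M\le\Lambda\pi.$$

Inequalities between vectors or matrices are entrywise. For $0\le S\le K$ put $M_S(x,y)=M(x,y)S(x,y)/K(x,y)$, with $0/0=0$. Then $0\le M_S\le M$ and $\mathbb EM_S=S$.

For a row vector $\mu$ write
$$|\mu|=\sum_y|\mu(y)|,\qquad\|\mu\|^2=\sum_y\mu(y)^2/\pi(y).$$
We have $|\mu|\le\|\mu\|$, and $\|\mu S\|\le\|\mu\|$ whenever $0\le S\le K$. For random $\mu$ write $[\![\mu]\!]=(\mathbb E\|\mu\|^2)^{1/2}$.

**Lemma 7.** There is $L$ with $4\le L\le C\log n$ such that for every deterministic $\mu\ge0$:

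- (a) $\mathbb E|\mu M|^2\le4|\mu|^2$.
- (b) $\mathbb E\|\mu M\|^2\le L\|\mu\|^2$.
- (c) If $0\le S\le K$ and $S(x,y)\le\pi(y)$ for all $x,y$, then $[\![\mu(M_S-S)]\!]\le\sqrt{tn/T}\,\|\mu\|+2|\mu|$.

*Proof.* (a) We have $|\mu M|=\sum_x\mu(x)\ell(x)$. Apply Minkowski's inequality.

(b) Put $g=\mu/\pi$. By Cauchy–Schwarz,
$$(\mu M)(y)^2\le(\pi M)(y)\sum_x\pi(x)g(x)^2M(x,y).$$
Hence $\|\mu M\|^2\le\Lambda\sum_x\pi(x)g(x)^2\ell(x)$. By (6) and Lemma 6, $\mathbb E[\Lambda\ell(x)]\le C\log n$.

(c) Let $\xi_s=\frac{S(X_s,X_{s+t})}{K(X_s,X_{s+t})}\delta_{X_{s+t}}$. Then $\mathbb E[\xi_s\mid\mathcal F_s]=S(X_s,\cdot)$, and
$$\mathbb E[\|\xi_s\|^2\mid\mathcal F_s]\le\sum_yS(X_s,y)/\pi(y)\le n.$$
With $Z_s=1_{s<\tau}\,g(X_s)(\xi_s-S(X_s,\cdot))$,
$$\mu(M_S-S)=\frac1T\sum_sZ_s+\sum_x\mu(x)(\ell(x)-1)S(x,\cdot).$$
The $Z_s$ in one residue class modulo $t$ are orthogonal. Therefore
$$\mathbb E\Big\|\sum_sZ_s\Big\|^2\le t\sum_s\mathbb E\|Z_s\|^2\le tnT\|\mu\|^2.$$
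Since $\|S(x,\cdot)\|\le1$, the second sum has $[\![\cdot]\!]$-norm at most $2|\mu|$. ∎

## 3. Proof of Theorem 1

For $\nu\ge0$ define
$$\Phi(\nu)=\sum_y(\pi(y)-\nu(y))_+=1-\sum_y\min\{\pi(y),\nu(y)\}.$$
This function is decreasing and is 1-Lipschitz for $|\cdot|$. On probability vectors it equals $\|\nu-\pi\|_{\rm TV}$.

### 3.1 Light steps

Suppose $d(t)\le1/4$. Each row of the matrix $\min\{K(x,y),\pi(y)\}$ has sum at least $3/4$. Scaling these rows down gives a decomposition
$$K=R+B,\qquad R,B\ge0,\qquad R(x,y)\le\pi(y),\qquad \sum_yR(x,y)=\tfrac34.$$
It is used only in the analysis. Call a $K$-step *light* if it is taken according to $R$.

Fix a start $x$ and $1\le j\le r-1$. For $l<j$, let $G_{i,l}(y)$ be the probability of being at $y$ after $i$ steps, exactly $l$ of them light. Define $G_{i,j}$ in the same way with "at least $j$". Splitting at the first light step gives
$$G_{i,l}\le\sum_{a=1}^i\delta_xB^{a-1}RK^{i-a}\le\tfrac43\pi\qquad(l\ge1).\tag{7}$$
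Put $G=G_{r,j}$ and $\beta=\mathbb P(\mathrm{Bin}(r,3/4)<j)$, so that $|G|=1-\beta$.

**Lemma 8.** We have $\Phi(G)\le\beta+2^{-r-1}$. If $\beta<1/4$, then also
$$\Phi(G)\le\tfrac14-\tfrac18\big(\tfrac34\big)^j\big(\tfrac14-\beta\big).$$

*Proof.* The first bound follows from $|\delta_xK^r-G|=\beta$ and from $d(rt)\le2^{-r-1}$, a consequence of (1).

For the second, split at the $j$-th light step. With $\omega_a=G_{a-1,j-1}$,
$$G=\sum_{a=j}^r\omega_aRK^{r-a},\qquad \rho:=\sum_{a=j}^r|\omega_a|=\tfrac43(1-\beta)\in(1,\tfrac43].$$
Each function $h_a=\omega_aRK^{r-a}/(|\omega_a|\pi)$ takes values in $[0,1]$ and has $\pi$-mean $3/4$. So does $h=\sum_a|\omega_a|h_a/\rho$, and $G=\rho h\pi$. Since $\min\{1,\rho h\}\ge h+(\rho-1)h(1-h)$,
$$\Phi(G)\le\tfrac14-(\rho-1)\,\mathbb E_\pi[h(1-h)].$$
By concavity and $|\omega_j|/\rho\ge(3/4)^j$,
$$\mathbb E_\pi[h(1-h)]\ge(3/4)^j\,\mathbb E_\pi[h_j(1-h_j)].$$

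Now $\frac43h_j\pi=\nu K^{r-j}$ for a probability vector $\nu\le\frac43\pi$. Such a $\nu$ is within $1/4$ of $\pi$ in total variation. As $r-j\ge1$, (1) shows that $\nu K^{r-j}$ is within $1/8$ of $\pi$. Thus
$$\mathrm{Var}_\pi h_j=\mathbb E_\pi[(h_j-\tfrac34)h_j]\le\mathbb E_\pi(h_j-\tfrac34)_+\le\tfrac3{32}.$$
Hence $\mathbb E_\pi[h_j(1-h_j)]=\frac3{16}-\mathrm{Var}_\pi h_j\ge\frac3{32}$. Finally, $\rho-1=\frac43(\frac14-\beta)$. ∎

For $j=q(r)$ we have $\beta\le1/4$ by definition, and equality is impossible. Indeed, the integer $4^r\beta=\sum_{i<j}\binom ri3^i$ equals $1$ if $j=1$. If $j\ge2$, it is $1+3r$ modulo $9$, whereas $4^{r-1}\equiv1+3(r-1)$. Hence $1/4-\beta\ge4^{-r}$.

For $r\ge16$ and $j=\lceil r/2\rceil$, Hoeffding's inequality gives $\beta\le e^{-r/8}\le e^{-2}$.

Lemma 8 therefore yields
$$\Phi(G)\le\tfrac14-5\varepsilon\quad\text{for}\quad(j,\varepsilon)=\big(q(r),\,6^{-r}/40\big),\ \text{ and for }\ (j,\varepsilon)=\big(\lceil r/2\rceil,\,1/50\big)\text{ if }r\ge16.\tag{8}$$

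### 3.2 Products of empirical kernels

Let $\hat K_1,\dots,\hat K_r$ be independent, each an average of $k$ independent copies of $M$. Put $\nu_i=\delta_x\hat K_1\cdots\hat K_i$. A row of $\hat K_i$ may be far from the corresponding row of $K$ in total variation. Nevertheless, the product detects mixing.

**Proposition 9.** Let $1\le j\le r-1$ and $\varepsilon\in(0,1)$. Suppose
$$k\ge k_*:=C_0(r/\varepsilon)^3\Big(\log n+\min\Big\{n^{1/j}\log n,\ \frac{tn}{T}\pi_*^{-1/j}\Big\}\Big),$$
where $C_0$ is a large absolute constant. Then for each $x$:

- (i) $\Phi(\nu_r)\ge\|K^r(x,\cdot)-\pi\|_{\rm TV}-\varepsilon$ with probability at least $0.9$.
- (ii) If $d(t)\le1/4$, then $\Phi(\nu_r)\le\Phi(G)+2\varepsilon$ with probability at least $0.9$.

*Proof of (i).* Lemma 7(a) gives $\mathbb E|\nu_i|^2\le(1+4/k)^i\le4$.

Let $f:[n]\to[0,1]$, and reveal $\hat K_1,\hat K_2,\dots$ in order. The conditional expectation of $\nu_if$ at step $a$ is $\nu_{a-1}\hat K_aK^{i-a}f$. Given the past, this is an average of $k$ i.i.d. terms, each between $0$ and a copy of $|\nu_{a-1}M|$. So each martingale increment has variance at most $16/k$, and
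$$\mathrm{Var}(\nu_if)\le16r/k.\tag{9}$$
Take $f$ to be the indicator of $\{y:\pi(y)>K^r(x,y)\}$. Then $\Phi(\nu_r)\ge\pi f-\nu_rf$, and Chebyshev's inequality proves (i).

*Proof of (ii).* Let $U=\{y:\pi(y)\ge\varepsilon/(rn)\}$ and $R'(x,y)=R(x,y)1_{y\in U}$. For $0\le S\le K$, let $\hat S_i$ be obtained from $\hat K_i$ as $M_S$ is obtained from $M$.

Start from $\mu_{0,0}=\delta_x$ and $\mu_{0,l}=0$ for $1\le l\le j$. Define
$$\mu_{i,l}=\mu_{i-1,l}\hat S_i+\mu_{i-1,l-1}\hat R'_i,\qquad S=\begin{cases}B,&l<j,\\K,&l=j,\end{cases}$$
with $\mu_{i,-1}=0$. Then $\sum_l\mu_{i,l}\le\nu_i$ and $\mathbb E\mu_{i,l}\le G_{i,l}$. A given step is light and lands outside $U$ with probability at most $\pi(U^c)\le\varepsilon/r$. Hence $|G-\mathbb E\mu_{r,j}|\le\varepsilon$.

Write $\bar\mu=\mu-\mathbb E\mu$ and $e_{i,l}=[\![\bar\mu_{i,l}]\!]$. We have
$$\Phi(\nu_r)\le\Phi(\mu_{r,j})\le\Phi(G)+\varepsilon+\|\bar\mu_{r,j}\|,$$
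so it suffices to prove $e_{r,j}\le\varepsilon/10$.

The bound (9) also holds for $\mu_{i,l}$. Indeed, the conditional expectation of $\mu_{i,l}f$ at step $a$ has the form $\sum_{l'}\mu_{a,l'}f_{a,l'}$, with deterministic $f_{a,l'}:[n]\to[0,1]$. Given the past, it is again an average of $k$ i.i.d. terms between $0$ and a copy of $|\nu_{a-1}M|$.

Put $\eta=\sqrt{L/k}$. According to which term attains the minimum in $k_*$, set
$$\text{Case A: } A=n,\ \ \eta'=\eta;\qquad\qquad\text{Case B: } A=1/\pi_*,\ \ \eta'=\sqrt{tn/(Tk)}.$$
Let $\theta=(\varepsilon/r)^{3/2}/320$. For large $C_0$ we have $\eta\le\theta$ and $\eta'\le\theta A^{-1/(2j)}$. Put $b_0=2\sqrt{Ar/\varepsilon}$, and $b_l=\max_{i\le r}e_{i,l}$ for $l\ge1$.

For $l\ge1$,
$$\bar\mu_{i,l}=\bar\mu_{i-1,l}S+\mu_{i-1,l}(\hat S_i-S)+\bar\mu_{i-1,l-1}R'+\mu_{i-1,l-1}(\hat R'_i-R').$$
We bound the $[\![\cdot]\!]$-norms of the four terms.

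1. The first is at most $e_{i-1,l}$.
2. The second is at most $\eta(e_{i-1,l}+4/3)$, by Lemma 7(b) and (7).
3. The square of the third is $\sum_y\pi(y)\mathrm{Var}(\mu_{i-1,l-1}f_y)$, where $f_y=R'(\cdot,y)/\pi(y)$ takes values in $[0,1]$. By (9), the term is at most $4\sqrt{r/k}\le2\sqrt r\,\eta$.
4. The fourth is at most $\eta'(b_{l-1}+4/3)+2\eta$. There are three situations.
   - For $l\ge2$, use (7) with Lemma 7(b) in Case A, or with Lemma 7(c) in Case B.
   - For $l=1$ in Case A, the vector $\mu M_{R'}$ is supported on $U$, so $\|\mu M_{R'}\|^2\le(nr/\varepsilon)|\mu M|^2$. Lemma 7(a) bounds the term by $4\sqrt{nr/(\varepsilon k)}\le\eta b_0$.
   - For $l=1$ in Case B, Lemma 7(b) gives $[\![\mu_{i-1,0}]\!]\le(1+\eta)^r\pi_*^{-1/2}\le b_0$. Now apply Lemma 7(c).

Together these give
$$e_{i,l}\le(1+\theta)e_{i-1,l}+\eta'b_{l-1}+7\sqrt r\,\theta.$$
Since $e_{0,l}=0$ and $(1+\theta)^r\le2$, we get $b_l\le2r\eta'b_{l-1}+14r^{3/2}\theta$. As $2r\theta\le1/2$, iteration yields
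$$b_j\le(2r\theta)^jA^{-1/2}b_0+28r^{3/2}\theta\le4r^{3/2}\varepsilon^{-1/2}\theta+28r^{3/2}\theta\le\varepsilon/10.\qquad∎$$

### 3.3 The procedure

Choose $(j,\varepsilon)$ as in (8). Let $u$ be the least odd integer above $C\log(nt/\delta)$. The test at lag $t$ has three steps.

1. Observe $\lceil Cu(r/\varepsilon)^2\rceil$ tours, and let $w(x)$ be the average number of visits to $x$ per tour. Put $\tilde T=\sum_xw(x)$ and $\tilde\pi=w/\tilde T$. Let $k$ be the ceiling of $2k_*$, evaluated with $\tilde T,\tilde\pi$ in place of $T,\pi$.
2. From fresh tours form $\tilde K_1,\dots,\tilde K_r$, each an average of $k$ independent copies of $W(x,y)/w(x)$. For every $x$ compute
$$\tilde\Phi_x=1-\sum_y\min\{\tilde\pi(y),(\tilde K_1\cdots\tilde K_r)(x,y)\}.$$
3. Perform step 2 a total of $u$ times. Accept if, for every $x$, the median of $\tilde\Phi_x$ is at most $1/4-2\varepsilon$.

By (5), except with probability $2ne^{-u}$, every ratio $w(x)/(T\pi(x))$ lies in $[e^{-\varepsilon/(2r)},e^{\varepsilon/(2r)}]$. Condition on such an outcome of step 1. Then $k_*\le k\le Ck_*$. Moreover, $\tilde\pi$ and $\tilde K_1\cdots\tilde K_r$ agree entrywise with $\pi$ and $\hat K_1\cdots\hat K_r$ within factors $e^{\pm\varepsilon/2}$. Hence $|\tilde\Phi_x-\Phi(\nu_r)|\le\varepsilon$.

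Apply Proposition 9, (8), Hoeffding's inequality for the medians, and (5) for the total length. With probability at least $1-\delta/(2t^2)$, all of the following hold:

- if $d(t)\le1/4$, the test accepts;
- if $d(rt)>1/4$, the test rejects;
- the test uses at most $Curk_*T$ observations.

Run the tests for $t=1,2,\dots$ on the *same* trajectory, each reading it from time $0$. Output the first accepted lag $\hat t$. This terminates almost surely, since the rejection probability tends to zero.

By a union bound, with probability at least $1-\delta$ we have $\hat t\le t_{\rm mix}$ and $d(r\hat t)\le1/4$. The number of observations is then at most $\max_{t\le t_{\rm mix}}Curk_*T$. Since $T\le2\mathcal T$ for these $t$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

We use moment matching, as in lower bounds for support size estimation [WY]. The passage from Poisson counts to a reversible chain follows the approach of [HJ+]. The parameters $\varepsilon,L,k$ are defined afresh in this section.

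**Lemma 10.** Let $0<\varepsilon\le1/100$ and $s\ge1$, and let $L\ge1$ be an integer. There are laws $F_0^s,F_1^s$ on $[0,sL^2/\varepsilon]$ with the same first $L$ moments, with mean in $[1-\varepsilon,1+7\varepsilon]$, and with
$$F_0^s(\{1\})\ge1-\varepsilon,\qquad F_1^s((0,\infty))\le(1+7\varepsilon)/s.$$

*Proof.* Interpolate at the nodes $0$, $s$, and $z_i=si^2/\varepsilon$ for $1\le i\le L$. For polynomials $f$ of degree at most $L$, Lagrange's formula gives
$$f(1)=b_0f(0)+b_*f(s)+\sum_{i=1}^Lb_if(z_i).$$
Since $0<1\le s<z_1$, we have $b_0,b_*\ge0$. For $i\ge1$,
$$|b_i|z_i\le\frac s{z_i-s}\prod_{l\ne i}\frac{l^2}{|l^2-i^2|}=\frac\varepsilon{i^2-\varepsilon}\cdot\frac{2\,(L!)^2}{(L-i)!\,(L+i)!}\le\frac{4\varepsilon}{i^2}.$$
Thus $\sum_{i\ge1}|b_i|z_i\le7\varepsilon$, and $Z:=1+\sum_{i\ge1}b_i^-\le1+7\varepsilon^2$. Take
$$F_0^s=\frac1Z\Big(\delta_1+\sum_{i\ge1}b_i^-\delta_{z_i}\Big),\qquad F_1^s=\frac1Z\Big(b_0\delta_0+b_*\delta_s+\sum_{i\ge1}b_i^+\delta_{z_i}\Big).$$
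The interpolation formula shows that their masses and moments agree. The bounds on the mean and on $F_0^s(\{1\})$ follow from the bounds above. The last claim is Markov's inequality, since $F_1^s$ has no mass in $(0,s)$. ∎

For $s<1$ set $F_0^s=F_1^s=\delta_1$. All conclusions except the support bound still hold.

### 4.1 Two random chains

Fix a small $\varepsilon\le10^{-4}$, depending on $r$ in case (a) and absolute in case (b). Asymptotic notation below refers to $n\to\infty$ with $\varepsilon$ fixed, uniformly in the other parameters. Put
$$\alpha=2n\bar\pi\le1,\qquad\Delta=\tfrac13(\varepsilon n/\alpha)^{1/j},\qquad L=\lceil3\log_2n\rceil,\qquad k=\frac{\varepsilon\Delta}{50L}.$$
The hypothesis gives $\alpha\Delta\ge(\varepsilon/3)\log^5n$.

State $1$ will be rare. Let $\alpha_1=\alpha$, let $\alpha_x=1$ for $x\ne1$, and let $\alpha_{xy}=\min\{\alpha_x,\alpha_y\}$. Under hypothesis $H_h$, $h\in\{0,1\}$, draw independently for all $x\le y$
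$$w_{xy}=w_{yx}\sim F_h^{\,n/(\alpha_{xy}\Delta)}.$$
Define
$$a_{xy}=\alpha_{xy}(w_{xy}+\varepsilon/r),\qquad a_x=\sum_ya_{xy},\qquad Q(x,y)=\frac{a_{xy}}{a_x},\qquad P=(1-p)I+pQ,$$
where $(1-p)^t=1/4-21\varepsilon$. Then $3/4\le pt\le1.4$. The chain is ergodic and reversible, with $\pi(x)\propto a_x$.

All $w_{xy}$ are $O(n/\log^3n)$. By Chernoff bounds, with probability $1-o(1)$ the following hold for every $x$:

- $|a_x/(\alpha_xn)-1|\le9\varepsilon$;
- under $H_0$, at least $(1-2\varepsilon)n$ of the weights $w_{xy}$ equal $1$;
- under $H_1$, at most $2\alpha_x\Delta$ of the weights $w_{xy}$ are nonzero.

Call such weights *good*. For good weights, $\alpha_x/(2n)\le\pi(x)\le2\alpha_x/n$, so $\pi_*\ge\bar\pi$. Since $\alpha_{xy}\ge\alpha_x\alpha_y$, we also have $Q(x,y)\ge\frac{\varepsilon}{4r}\pi(y)$. This minorization gives $t_{\rm mix}\le Crt/\varepsilon$.

### 4.2 Their mixing times differ

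Assume that the weights are good.

Under $H_0$, if $y\ne1$ and $w_{xy}=1$, then both $Q(x,y)$ and $\pi(y)$ are at least $(1-18\varepsilon)/n$. Hence every row of $Q$ is within $21\varepsilon$ of $\pi$ in total variation, and so is every row of every positive power of $Q$. Therefore $d(t)\le(1-p)^t+21\varepsilon=1/4$.

Under $H_1$, consider the ball of radius $j$ about state $1$ in the graph $\{w_{xy}\ne0\}$. Its size is at most
$$1+2\alpha\Delta\sum_{i<j}(2\Delta)^i\le\alpha(3\Delta)^j=\varepsilon n,$$
so its stationary mass is at most $2\varepsilon$. A $Q$-move uses a pair with $w_{xy}=0$ with probability at most $2\varepsilon/r$. The probability that this happens within $rt$ steps of $P$ is at most $2\varepsilon pt\le3\varepsilon$. Starting from state $1$, we obtain
$$d(rt)\ge\mathbb P(\mathrm{Bin}(rt,p)\le j)-5\varepsilon.$$

In case (a), $p=3/4+21\varepsilon$. By the definition of $q(r)$, the right side exceeds $1/4$ for small $\varepsilon$. In case (b), Markov's inequality shows that it is at least $0.3-5\varepsilon>1/4$. Thus $t_{\rm mix}\le t$ under $H_0$, and $t_{\rm mix}>rt$ under $H_1$.

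### 4.3 Their trajectories are indistinguishable

Given the weights, draw independent counts $Y_{xy}\sim\mathrm{Poi}(ka_{xy}/n)$ for all ordered pairs.

*The counts have almost the same law under both hypotheses.* The counts belonging to different unordered pairs are independent. For one pair, the total $Y_{xy}+Y_{yx}$ (or $Y_{xx}$ if $x=y$) is sufficient. It is Poisson with a parameter $\lambda$ that is affine in $w_{xy}$. Whenever the two priors for $w_{xy}$ differ, we have $a_{xy}\le2nL^2/(\varepsilon\Delta)$, and so $\lambda\le0.08L\le L/(4e)$.

Expand $e^{-\lambda}\lambda^i/i!=\sum_l(-1)^l\lambda^{i+l}/(i!\,l!)$. Terms of degree at most $L$ have the same expectation under both priors. So the two mixtures have $\ell^1$ distance at most
$$\sum_{v>L}\frac{(L/(2e))^v}{v!}\le\sum_{v>L}2^{-v}\le n^{-3}.$$
Summing over pairs, the two laws of $Y$ are within $1/n$ in total variation.

*The counts simulate a trajectory.* For each $x$, form a stack containing $Y_{xy}$ copies of each $y$, in uniformly random order. Given the weights and the stack sizes, the entries are independent samples from $Q(x,\cdot)$.

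Start from any fixed state. At each step, stay put with probability $1-p$. Otherwise remove the top entry of the current state's stack and move there. Report failure if that stack is empty. Extending the stacks by fresh samples gives an exact trajectory of $P$, which agrees with the simulation unless it fails.

*Failure within $m\le tnk/100$ steps has probability $o(1)$.* The simulation is a randomized function of $Y$ alone, so it suffices to prove this under $H_0$, for good weights.

We have $\alpha k/\log n\to\infty$. So with probability $1-o(1)$, the stack at each $x$ has at least $\alpha_xk/2$ entries. The number of $Q$-moves is binomial with mean at most $0.014nk$, so it is at most $nk/40$ with probability $1-o(1)$.

By (1), $Q^i(z,x)\le2\alpha_x/n+2^{-i-1}$ for $i\ge1$. Let $V$ count the visits of the $Q$-chain to $x$ in a window of $\lceil n/\alpha_x\rceil$ consecutive times. From any start, $\mathbb EV\le4$, and so $\mathbb Ee^{V/8}\le2$ by (4). At most $\alpha_xk/40+1$ such windows cover the first $nk/40$ moves. The probability that these windows contain $\alpha_xk/2$ or more visits to $x$ is thus at most
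$$2^{\alpha_xk/40+1}e^{-\alpha_xk/16}\le2e^{-\alpha k/32}.$$
A union bound over $x$ proves the claim.

The trajectory laws under $H_0$ and $H_1$ are therefore $o(1)$ apart. A test that is correct with probability $2/3$ on all good chains would force their distance to be at least $1/3-o(1)$. Finally, $tnk/100\ge c\,\varepsilon^2\,tn\bar\pi^{-1/j}/\log n$. This proves Theorem 2. ∎

### 4.4 Proof of Corollary 3

*Part 1.* The upper bound follows from Theorem 1 and (2). If $n\bar\pi^{1-1/q(r)}\ge\log^5n$, the lower bound is Theorem 2(a).

Otherwise it suffices to prove a lower bound $c/\bar\pi$. We use a rare state, as in [H+]. Let $\pi(1)=\bar\pi$, with $\pi$ uniform on the other states. Let every row of $P_0$ equal $\pi$. Obtain $P_1$ by replacing row $1$ with $(1-\frac1{4r})\delta_1+\frac1{4r}\pi$. For large $n$, both chains have $\pi_*\ge\bar\pi$, while $t_{\rm mix}(P_0)=1$ and $r<t_{\rm mix}(P_1)\le Cr$. Started from state $2$, they can be coupled to agree for $m$ steps with probability at least $1-m\bar\pi$.

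*Part 2.* For the upper bound, take $r=\lceil\log n/\log\log n\rceil$ in the last assertion of Theorem 1, so that $n^{2/r}\le\log^2n$.

For the lower bound, apply Theorem 2(b) with $t=1$, $\bar\pi=1/(2n)$ and $r=\lfloor\log n/(2b\log\log n)\rfloor$, where $b\ge6$ is an arbitrary constant. It shows that $cn\log^{b-1}n$ observations are needed, on chains for which $\mathcal T$ and $t_{\rm mix}/\pi_*$ are $O(n\log^2n)$. ∎

## 5. Proof of Theorem 4

For $t\le m$ let
$$W_t(x,y)=\#\{0\le s<m:X_s=x,\ X_{s+t}=y\}.$$
Divide each entry by the square root of the product of its row sum and column sum. Let $\hat\sigma_t$ be the second singular value of the resulting matrix. Set $\hat\sigma_t=1$ if some row or column sum vanishes. Unlike estimators based on the skipped chain $X_0,X_t,X_{2t},\dots$, this pools all overlapping pairs into one matrix.

**Lemma 11.** Let $T$ be the mean tour length at lag $t$. If $0<\theta\le c$ and $m\ge CTu/\theta^2$, then with probability at least $1-\delta/m$,
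$$|\hat\sigma_t-\sigma_t|\le C\theta(1-\sigma_t)+\frac{Cu}{\theta m}\min\Big\{Tu,\ \frac t{\pi_*}\Big\}.$$

*Proof.* We use the following matrix Chernoff bound, in which $\preceq$ is the positive semidefinite order. Let $0\preceq Y_i\preceq bI$ be finitely many adapted $2n\times2n$ matrices, and put $V=\sum_i\mathbb E_{i-1}Y_i$. With probability at least $1-4ne^{-v}$,
$$(1-\theta)V-\frac{bv}\theta I\ \preceq\ \sum_iY_i\ \preceq\ (1+\theta)V+\frac{bv}\theta I.\tag{10}$$
Indeed, $\mathrm{tr}\exp(\sum_iZ_i-\sum_i\log\mathbb E_{i-1}e^{Z_i})$ is a supermartingale for bounded adapted symmetric $Z_i$ [Tr]. Take $Z_i=\pm\theta Y_i/b$, use $\log\mathbb E_{i-1}e^{Z_i}\preceq(\pm\theta+\theta^2)\mathbb E_{i-1}Y_i/b$, and apply Markov's inequality. Below, $v=Cu$.

*Visit counts.* Put $k_-=\lfloor(1-2\theta)m/T\rfloor$ and $k_+=\lceil(1+3\theta)m/T\rceil$. Apply (5) to the tours numbered $1,\dots,k_-$, to those numbered $2,\dots,k_-$, and to those numbered $1,\dots,k_+$. With probability at least $1-\delta/(3m)$, all their visit counts are within factors $1\pm\theta$ of their means.

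On this event the first $k_-$ tours end by time $m$, and the first $k_+$ tours last until at least time $m+t$. The second tour starts no earlier than time $t$. So the row sum and the column sum of $W_t$ at each $x$ are $(1+O(\theta))m\pi(x)$.

*Laplacians.* Define column vectors in $\mathbb R^{2n}$ and matrices by
$$z_s=\Big(\frac{e_{X_s}}{\sqrt{\pi(X_s)}},\ -\frac{e_{X_{s+t}}}{\sqrt{\pi(X_{s+t})}}\Big),\qquad \hat D=\frac1m\sum_{s<m}z_sz_s^\top,\qquad D_x=\mathbb E_x[z_0z_0^\top],\qquad D=\sum_x\pi(x)D_x.$$
The diagonal blocks of $D$ are identities, and its upper right block has entries $-\sqrt{\pi(x)/\pi(y)}\,P^t(x,y)$. So its second smallest eigenvalue is $1-\sigma_t$.

Likewise, if $J$ is the diagonal part of $\hat D$, the second smallest eigenvalue of $J^{-1/2}\hat DJ^{-1/2}$ is $1-\hat\sigma_t$. The diagonal entries of $J$ are $1+O(\theta)$. By the Courant–Fischer theorem, it suffices to prove
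$$(1-C\theta)D-\zeta I\preceq\hat D\preceq(1+C\theta)D+\zeta I\tag{11}$$
for each of the two values of $\zeta$ below, each time with additional failure probability at most $\delta/(3m)$.

*The value $\zeta=Cut/(\theta m\pi_*)$.* Apply (10) to the matrices $z_sz_s^\top$ within each residue class of $s$ modulo $t$, with filtration $\mathcal F_{s+t}$ and $b=2/\pi_*$. Add the $t$ inequalities. The conditional means sum to $\sum_{s<m}D_{X_s}$, which lies between $(1\pm C\theta)mD$ by the visit counts. This gives (11).

*The value $\zeta=CTu^2/(\theta m)$.* Let $Y_i=T^{-1}\sum_{s\in\text{tour }i}z_sz_s^\top$. Then $\mathbb EY_i=D$. Each $z_s$ has two nonzero entries, so $Y_i\preceq2\,\mathrm{diag}(Y_i)\preceq2\Lambda_iI$, where $\Lambda_i$ is defined from tours $i$ and $i+1$.

Replace $Y_i$ by $Y_i1_{\Lambda_i\le Cu}$. By (6), this changes its mean by at most $1/m$ in norm. With probability at least $1-\delta/(6m)$, it changes none of $Y_1,\dots,Y_{k_+}$. The terms of even index are i.i.d., as are those of odd index. Apply (10) to both families, up to $k_-$ and up to $k_+$. Then (11) follows from
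$$\frac Tm\sum_{i\le k_-}Y_i\preceq\hat D\preceq\frac Tm\sum_{i\le k_+}Y_i.\qquad∎$$

**Proof of (a).** Write $\gamma=\gamma_{\rm ps}$, $h_t=1-\sigma_t^2$ and $\hat h_t=1-\hat\sigma_t^2$. Define
$$\hat\gamma_{\rm ps}=\max\{\hat h_t/t:\ t\le m,\ \hat h_t\ge\varepsilon\},$$
with $\max\emptyset=0$. We have $1-\sigma_t\le h_t\le t\gamma$. Apply Lemma 11 with $\theta=c\varepsilon$, and use (3). Under either condition on $m$, with probability at least $1-\delta$,
$$|\hat h_t-h_t|\le\frac\varepsilon{10}\max\{t\gamma,\varepsilon\}\qquad\text{for all }t\le1/\gamma.$$
If $t\le1/\gamma$ and $\hat h_t\ge\varepsilon$, this implies $\hat h_t/t\le(1+\varepsilon)\gamma$. If $t>1/\gamma$, then $\hat h_t/t<\gamma$ trivially. So $\hat\gamma_{\rm ps}\le(1+\varepsilon)\gamma$.

For the lower bound, let $t_0$ satisfy $h_{t_0}=t_0\gamma$. If $t_0\gamma\ge2\varepsilon$, take $t=t_0$. Otherwise take a multiple $t$ of $t_0$ with $2\varepsilon\le t\gamma\le4\varepsilon$. Submultiplicativity of $\sigma_t$ then gives
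$$h_t\ge1-e^{-t\gamma}\ge(1-2\varepsilon)t\gamma.$$
In both cases $t\le1/\gamma$ and $\hat h_t\ge(1-3\varepsilon)t\gamma\ge\varepsilon$. This proves (a).

**Proof of (b).** We pass to a lag of the order of the relaxation time, as in [H+]. Here $\sigma_t=(1-\gamma_*)^t$. By Lemma 11, with probability at least $1-\delta$,
$$|\hat\sigma_t-\sigma_t|\le\varepsilon/25\qquad\text{for all }t\le\lceil1/\gamma_*\rceil.$$
Let $t$ be the first lag with $\hat\sigma_t\le1/2$, and put $\hat\gamma_*=1-\hat\sigma_t^{1/t}$. On the event above, this lag exists and is at most $\lceil1/\gamma_*\rceil$. Also $t\gamma_*\ge1-\sigma_t\ge0.4$.

If $t=1$, the claim follows at once. If $t\ge2$, then $\sigma_t\ge\sigma_{t-1}^2\ge0.16$. The map $z\mapsto z^{1/t}$ is $(10/t)$-Lipschitz on $[0.1,1]$, so $|\hat\gamma_*-\gamma_*|\le0.4\varepsilon/t\le\varepsilon\gamma_*$.

**Choosing $m$ from the data.** Run Theorem 1 with $r=\max\{16,\lceil\log n\rceil\}$. At cost $\tilde O(\mathcal T)$, this gives an upper bound on $t_{\rm mix}$ that is accurate within $O(\log n)$. By (3) and (5), the average length of $O(\log(n/\delta))$ tours at lag $1$ gives $t_{\rm cov}$ within a constant factor. By (2), these bounds determine an admissible $m$ of the stated size. Apply the estimator to the next $2m$ steps, splitting $\delta$ among the three stages. ∎

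## 6. Proof of Proposition 5

Choose $x,y$ with $\mathbb E_x\tau_y=t_{\rm hit}(P)$. Form $P_\eta$ by multiplying all transition probabilities between $y$ and the other states by $\eta\in(0,1)$, and adding the removed mass to the diagonal. This preserves ergodicity, and also reversibility if present. Every path avoiding $y$ is at least as likely under $P_\eta$ as under $P$.

Let $a$ be the stationary mass of $y$ under $P_\eta$. The stationary flow out of $y$ equals the flow into $y$, so it is at most $\eta\min\{a,1-a\}\le2\eta a(1-a)$. The stationary correlation of $1_{X_0=y}$ and $1_{X_t=y}$ is therefore at least $1-2\eta t$. Hence $\gamma_{\rm ps}(P_\eta)\le4\eta$, and $t_{\rm mix}(P_\eta)\ge1/(8\eta)$ by (2).

Let $S$ be the stopping time of the procedure. Its validity for $P_\eta$ implies that, under $P$,
$$\mathbb P_x\big(S<\tau_y,\ \text{output}<1/(8\eta)\big)\le\delta.$$
Letting $\eta\to0$ gives $\mathbb P_x(S<\tau_y)\le\delta$. Thus $\mathbb P_x(\tau_y>m)\le2\delta$. By the Markov property,
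$$t_{\rm hit}=\mathbb E_x\tau_y\le m+2\delta\,t_{\rm hit}.\qquad∎$$
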